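\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{\LARGE \bf Exact counting of stationary acoustic black hole solutions in Bose-Einstein condensates and of their horizons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the stationary radial flows of a Bose-Einstein condensate that is uniform at infinity, as described by the Gross-Pitaevskii equation in 2D and 3D. Vaidya and Kruczenski found two families of such singular flows, numerically and by resumming a transseries, for sample values of the flux. We prove that, for every nonzero flux, all solutions lie on a single curve with exactly one fold. A given singularity is realized by exactly two solutions above a critical strength, by one at that strength, and by none below it. We also count the horizons. In 3D the supersonic region, when present, is a single shell, and it is present exactly when the transseries parameter lies below a threshold. The same holds in 2D, except for solutions with a logarithmic singularity. These have a supersonic core and at most three horizons, and they disappear above a critical flux. Finally, we determine how the smallest allowed radius of the singularity grows with the flux.
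\end{abstract}

\clearpage
\tableofcontents

\section{Introduction}

The aim of this paper is to find all the solutions of the differential equation that governs a steady radial superflow, and to decide which of them are acoustic black holes. Following Unruh \cite{Unruh}, a surface where a flow turns supersonic acts as a horizon for sound (see \cite{BLV} for a review). A convergent supersonic flow of this kind has been produced in a two-dimensional atomic superfluid \cite{Tamura}. We describe the condensate by the Gross-Pitaevskii equation (GPE) with repulsive coupling $g_0$ and no external potential,
\begin{equation}\label{GPE}
i\hbar\,\partial_t\Psi=-\frac{\hbar^2}{2m}\nabla^2\Psi+g_0|\Psi|^2\Psi .
\end{equation}
The local speed of sound is $\sqrt{g_0|\Psi|^2/m}$ and the flow velocity is $\frac{\hbar}{m}\nabla\arg\Psi$.

The closest earlier work is that of Vaidya and Kruczenski \cite{VK}. They identified three kinds of density singularity by dominant balance. For sample values of the flux they computed two families of solutions that diverge at a radius $R_0>0$, observed supersonic regions and a lower bound on $R_0$, and matched the solutions to a Borel resummed transseries. Their evidence is numerical and formal, and it leaves open how many families and how many horizons there are. Later papers applied these methods to funnel geometries \cite{VK2} and self-similar flows \cite{V}. In a model with a trap and three-body losses, two stationary states were found numerically to merge at a solution with a small supersonic region \cite{Tamura,Khlebnikov}. For one-dimensional flow past an obstacle, the two solutions are explicit for a point obstacle \cite{Hakim}, and at least two are known to exist under suitable conditions for general obstacles \cite{Maris,ALM}. We know of no exact count for the radial problem.

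Here we obtain that count for every flux, in both dimensions. Theorem \ref{T1} shows that there are exactly two families and that they join at a single fold. Theorem \ref{T2} counts the horizons. Theorem \ref{T3} locates the fold at large flux, and shows that at small flux in 2D there is no positive lower bound on $R_0$.

Several of our tools are classical. Deducing exact multiplicity from the zeros of a linearized solution is the strategy of \cite{Kwong,OS}, and the role of convexity at a fold is familiar from \cite{CR}. A two-solution theorem for a Painlev\'e boundary value problem appears in \cite{HT}. Changes of variables like those of section \ref{s:lin} are used for uniqueness in \cite{KT}. The main new step is Proposition \ref{P}, which bounds the number of zeros even though the density is not monotonic. The only numerical input to the proofs is four tabulated values of Bessel functions.

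\section{Stationary states: radial flows}

We use the variables of \cite{VK}. Set $R=\sqrt{2m\mu/\hbar}\;r$ and $\Psi=\sqrt{\hbar\mu/g_0}\,e^{-i\mu t}\Phi(R)$, with $\Phi=\rho e^{i\theta}$. In dimension $d=2$ or $3$, equation \eqref{GPE} becomes
\begin{equation}\label{Phi}
\Delta\Phi=(\rho^2-1)\Phi,\qquad \Delta=\frac{d^2}{dR^2}+\frac{d-1}{R}\frac{d}{dR}.
\end{equation}
The current is conserved, so $R^{d-1}\rho^2\theta'=B$ is a constant, which we call the flux. The amplitude obeys
\begin{equation}\label{ODE}
\Delta\rho=F(R,\rho):=\rho^3-\rho+\frac{B^2}{R^{2(d-1)}\rho^3},\qquad \rho(\infty)=1 .
\end{equation}
Note that $F$ is strictly convex in $\rho>0$. Inflow ($B<0$) and outflow ($B>0$) have the same amplitude, so we take $B>0$. The Mach number, which is the flow speed divided by the speed of sound, is
\begin{equation}\label{Mach}
M=\frac{\sqrt2\,B}{R^{d-1}\rho^3}.
\end{equation}
A horizon is a radius at which $M-1$ changes sign.

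By a \emph{solution} we mean a positive solution of \eqref{ODE} on its maximal interval $(R_0,\infty)$, where $R_0\ge0$. The letters $c$ and $K$ denote positive constants that may change from line to line. The behavior at large $R$ follows from standard arguments, given in appendix \ref{A}.

\begin{lemma}\label{Linf}
Every solution satisfies
\begin{equation}\label{tail}
\rho=1-\frac{B^2}{2R^{2(d-1)}}+O(R^{-2d}),\qquad \rho'=O(R^{-2}).
\end{equation}
The solutions form a $C^1$ family $\rho_\sigma$, $\sigma\in\mathbb R$, in which each occurs once. With $\omega=(\sqrt2R)^{-(d-1)/2}e^{-\sqrt2R}$, we have
\begin{equation}\label{w}
w:=\partial_\sigma\rho_\sigma=(1+o(1))\,\omega\qquad(R\to\infty),
\end{equation}
locally uniformly in $\sigma$. On any set of solutions that tend to $1$ uniformly, $\sigma$ is bounded.
\end{lemma}

The function $\omega$ is the first exponential in the transseries of \cite{VK}. Hence $\sigma$ is their real parameter $\sigma_\Re$, up to an additive constant.

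\section{Singular solutions}

We first show that the three singularities proposed in \cite{VK} are the only possible behaviors at $R_0$. The arguments adapt known ones for $\Delta\rho=\rho^3$ \cite{KO,BV,Veron}.

By \eqref{tail}, $\rho<1$ at large $R$. Suppose that $\rho$ reaches $1$, and let $R_1$ be the largest radius where it does. Since $\Delta\rho>0$ wherever $\rho\ge1$, we have
\begin{equation}\label{inner}
\rho>1\quad\text{and}\quad\rho'<0\qquad\text{on }(R_0,R_1).
\end{equation}
Put $U=(\rho^2-1)^2/4$. On this interval $\rho'^2/2-U$ decreases with $R$, and it is nonnegative at $R_1$. Thus $-\rho'\ge(\rho^2-1)/\sqrt2$. Integration gives a bound of Keller-Osserman type,
\begin{equation}\label{KO}
\rho(R)\le\coth\frac{R-R_0}{\sqrt2},
\end{equation}
which holds trivially where $\rho\le1$.

\begin{lemma}\label{Ltypes}
As $R\to R_0$, every solution is of one of the following types:
\begin{align*}
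&\text{pole:} && R_0>0,\quad \rho\sim\sqrt2/(R-R_0);\\
&1/R\text{:} && R_0=0,\quad \rho\sim1/R,\quad -R\rho'\to\infty;\\
&\text{logarithmic:} && R_0=0,\quad \rho\sim C\ln(1/R),\quad -R\rho'\to C\in(0,\infty).
\end{align*}
In 3D only poles occur.
\end{lemma}

\begin{proof}
Let $R_0>0$. If $\rho$ were bounded, \eqref{Phi} would continue $\Phi$ through $R_0$, and $\Phi(R_0)\neq0$ because $B\ne0$. So $\rho$ is unbounded, and it tends to infinity by \eqref{inner}. Integrating
\[
\frac{d}{d\rho}\,\frac{(R^{d-1}\rho')^2}{2}=R^{2(d-1)}(\rho^3-\rho)+\frac{B^2}{\rho^3}
\]
gives $\rho'^2\sim\rho^4/2$, which is the pole.

Let $d=3$ and suppose $R_0=0$. By \eqref{KO}, $Y=R\rho$ is bounded near $0$. It satisfies $Y''+Y=Y^3/R^2+B^2/Y^3\ge2B/R$. Hence $Y'\to-\infty$ as $R\to0$, so $Y\ge c$ near $0$. Then $Y''\ge c/R^2$ and $Y$ is unbounded, a contradiction.

Let $d=2$ and $R_0=0$. With $T=\ln(1/R)$ the equation reads
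\begin{equation}\label{Teq}
\rho_{TT}=e^{-2T}(\rho^3-\rho)+B^2/\rho^3 .
\end{equation}
This is incompatible with $\rho\le1$ for all $T$. So \eqref{inner} applies, and $\rho_T$ increases to a limit $C\in(0,\infty]$. The function $x=R\rho$ is bounded by \eqref{KO} and satisfies
\[
x_{TT}+2x_T+x-x^3=O(e^{-T}).
\]
Therefore $x_T$ and $x_{TT}$ are bounded, and the energy identity gives $\int x_T^2\,dT<\infty$. It follows that $x_T\to0$ and that $x$ tends to an equilibrium, $1$ or $0$. The first case is the $1/R$ type. In the second, linearization at $x=0$ gives $x=O(e^{-T/2})$. Since also $\rho\ge cT$, the right side of \eqref{Teq} is integrable, and $C<\infty$.
\end{proof}

We combine the three types into one real number, the \emph{strength} of the singularity:
\begin{equation}\label{S}
S=\begin{cases}R_0&\text{for a pole},\\ 0&\text{for the $1/R$ type},\\ -1/C&\text{for the logarithmic type}.\end{cases}
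\end{equation}

\begin{lemma}\label{Lcont}
$S(\sigma)$ is continuous, and $S(\sigma)\to+\infty$ as $\sigma\to\pm\infty$.
\end{lemma}

\begin{proof}
Continuous dependence on initial data makes $R_0(\sigma)$ upper semicontinuous. By \eqref{KO}, $R_0\ge R-\sqrt2\,\mathrm{arccoth}\,\rho(R)$ wherever $\rho>1$, so it is also lower semicontinuous. This settles continuity at a pole. Near a $1/R$ solution, any logarithmic solutions have large $C$, because $C\ge-R\rho'(R)$ for $R<R_1$. This settles continuity there.

At a logarithmic solution, fix a large $T_1$. For nearby $\sigma$ and $T\ge T_1$ we have $CT/2\le\rho\le2CT$ as long as $C/2\le\rho_T\le2C$. By \eqref{Teq}, the total change of $\rho_T$ is then at most $K\int_{T_1}^\infty(T^3e^{-2T}+T^{-3})\,dT$, which is as small as we wish. So nearby solutions are logarithmic, with nearby $C$.

For the last claim, let $E=|\Phi'|^2/2-U$. From \eqref{Phi},
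\[
E'=-\frac{d-1}{R}|\Phi'|^2,\qquad \big(R^{2(d-1)}E\big)'=-2(d-1)R^{2d-3}U .
\]
Since $E(\infty)=0$, we have $E\ge0$. Consider all solutions with $R_0\le r$. By \eqref{KO} and \eqref{Phi}, $\Phi$ and $\Phi'$ are uniformly bounded on $[r+1,\infty)$. Hence $\int_{r+1}^\infty RU\,dR\le K$ and $|U'|\le K$, uniformly. So $\rho\to1$ uniformly, and $\sigma$ is bounded by Lemma \ref{Linf}.
\end{proof}

\section{Linearized equation}\label{s:lin}

The function $w$ in \eqref{w} solves $Lw=0$, where
\begin{equation}
L=\Delta-F_\rho(R,\rho),\qquad F_\rho=3\rho^2-1-\frac{3B^2}{R^{2(d-1)}\rho^4}.
\end{equation}
Consider a solution of $Lu=0$ with no zeros near $R_0$. We call it \emph{dominant} if $\int dR/(R^{d-1}u^2)$ converges at $R_0$, and \emph{principal} otherwise (cf.\ \cite{Hartman}). This section proves the following statement.

\begin{proposition}\label{P}
The function $w$ has at most one zero. If it has one, it is negative and dominant near $R_0$.
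\end{proposition}

A \emph{supersolution} of $L$ is a continuous, piecewise $C^2$ function $\psi$ with $L\psi\le0$, whose derivative may jump only downward. We use the Wronskian
\[
W[a,b]=R^{d-1}(ab'-a'b),\qquad W[a,b]'=R^{d-1}(aLb-bLa).
\]

\begin{lemma}\label{LW}
(a) Let $\psi$ be a supersolution on $(r,z]$, positive on $(r,z)$. Let $Lu=0$ with $u(z)=0$ and $u'(z)<0$. Then $u>0$ on $(r,z)$. If $r=R_0$, and $\psi(z)>0$ or $L\psi\not\equiv0$, then $u$ is dominant.

(b) Let $z$ be the largest zero of $w$. Let $v$ be a supersolution on $[z,\infty)$ with $Lv\not\equiv0$, and with $v,v'$ of polynomial growth. Then $v(z)<0$.

(c) A positive dominant solution satisfies $u\ge c\,\Lambda$ near $R_0$. Here $\Lambda=\ln(1/R)$ for the logarithmic type, and $\Lambda=(R-R_0)^{-3/2}$ for the other two.
\end{lemma}

\begin{proof}
(a) $W[\psi,u]$ is nonpositive at $z$ and nondecreasing while $u>0$. So $u/\psi$ cannot decrease as we move inward, and $u$ stays positive. Under the extra hypothesis, $W\le-c$ near $R_0$. Then $(\psi/u)'\ge c/(R^{d-1}u^2)$, and the integral converges because $\psi/u>0$.

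(b) Integrating $W[w,v]'$ gives $z^{d-1}w'(z)v(z)=\int_z^\infty R^{d-1}w\,Lv<0$, and $w'(z)>0$.

(c) For any positive supersolution $\psi$ near $R_0$, $W[\psi,u]$ is bounded above there. So $(\psi/u)'\ge-K/(R^{d-1}u^2)$, and $\psi/u$ is bounded. For the three types we have $F_\rho\sim6/(R-R_0)^2$, $F_\rho\sim3/R^2$ and $R^2F_\rho=O(T^{-4})$. We may therefore take $\psi=(R-R_0)^{-3/2}$ in the first two cases, and $\psi=T+\ln T$ in the third.
\end{proof}

By part (a), Proposition \ref{P} will follow once we construct a suitable positive supersolution on $(R_0,z)$, where $z$ is the largest zero of $w$.

\subsection{Change of variables}

For a positive function $\varphi(R)$, put $y=\rho/\varphi$ and $ds=dR/(R^{d-1}\varphi^2)$. Equation \eqref{ODE} becomes
\begin{gather}
y_{ss}=G(s,y):=g\,y^3-q\,y+\frac{B^2}{y^3},\label{yeq}\\
g=R^{2(d-1)}\varphi^6,\qquad q=R^{2(d-1)}\varphi^3(\Delta\varphi+\varphi).\nonumber
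\end{gather}
For any function $h$,
\begin{equation}\label{Lgauge}
R^{2(d-1)}\varphi^3L(\varphi h)=h_{ss}-G_yh,\qquad\text{so}\qquad R^{2(d-1)}\varphi^3L(\varphi y_s)=G_s .
\end{equation}

\begin{lemma}\label{Lturn}
Suppose that $g'\le0\le q'$ and $g'<q'$ for $R>R_a$. Then $y_s>0$ at large $R$, and $y$ has at most one critical point with $R\ge R_a$. If there is one, at $s=s_m$ with value $y_m$, then $y_{ss}(s_m)>0$ and
\begin{equation}\label{barrier}
\int_{y_m}^\eta G(s_m,\xi)\,d\xi>0\qquad\text{for all }\eta>y_m .
\end{equation}
\end{lemma}

\begin{proof}
The condition $g'\le0$ means $-R\varphi'/\varphi\ge(d-1)/3$. With \eqref{tail}, this gives $y\to\infty$ and $y_s>0$ at large $R$. Let $s_m$ be the largest critical point, so that $y_{ss}(s_m)\ge0$. In case of equality, $v=y_s$ would solve $v_{ss}=G_yv+G_s$ with zero initial data and $G_s<0$. It would then be negative just to the right of $s_m$, which is false.

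Now define
\begin{equation}\label{f}
f(s,\eta)=\frac{y_s^2}{2}+\int_{y(s)}^\eta G(s,\xi)\,d\xi,\qquad\text{so that}\qquad \partial_sf=\int_{y(s)}^\eta G_s(s,\xi)\,d\xi .
\end{equation}
Thus $f$ decreases strictly in $s$ while $y<\eta$. For $\eta>y_m$, the solution first reaches $\eta$ at some $s>s_m$, where $f\ge0$. Hence $f(s_m,\eta)>0$, which is \eqref{barrier}.

Suppose $s'<s_m$ were the next critical point in $R\ge R_a$. Taking $\eta=y(s')$ would give $0=f(s',\eta)>f(s_m,\eta)>0$.
\end{proof}

For the rest of this section we choose
\begin{equation}\label{Hankel}
\varphi=\frac1R\quad(d=3),\qquad \varphi^2=\frac\pi2\big(J_0(R)^2+Y_0(R)^2\big)\quad(d=2).
\end{equation}
In 3D this gives $s=R$, $q=1$ and $g=R^{-2}$. In 2D the Wronskian of the Bessel functions gives $\cot s=-Y_0/J_0$, with $s\to0$ at the origin, and again $q=1$. Let $s_1$ be the value of $s$ at $R=1/10$. Appendix \ref{B} shows that in 2D
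\begin{equation}\label{Bessel}
\begin{gathered}
g'<0\ \text{ for }R\ge\tfrac12,\qquad 0<s_1<\tfrac\pi2,\qquad \beta:=\cot s_1>\sqrt2,\\
g(R)\ge g(R_m)\ \text{ whenever }\tfrac1{10}\le R\le R_m\text{ and }R_m\ge\tfrac12 .
\end{gathered}
\end{equation}

\subsection{Using a frozen coupling}

Let $z$ be the largest zero of $w$. In 2D, assume for now that $z\ge1/2$. By \eqref{Lgauge} and Lemma \ref{LW}(b), $y_s<0$ at $z$. So the minimum described in Lemma \ref{Lturn} exists, at some radius $R_m>z$.

We use the following comparison. Let $\bar\rho>0$ be $C^1$ and piecewise $C^2$ on $(r,R_m]$. Suppose it has the same value and slope as $\rho$ at $R_m$, and that $\Delta\bar\rho\le F(R,\bar\rho)$. Suppose also that $\psi>0$ is a supersolution of $\bar L=\Delta-F_\rho(R,\bar\rho)$ on $(r,R_m)$. Then, on the common domain,
\begin{equation}\label{comp}
\rho\ge\bar\rho,\qquad\text{and $\psi$ is a supersolution of $L$.}
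\end{equation}
Indeed, convexity gives $\bar L(\rho-\bar\rho)\ge0$. By the argument of Lemma \ref{LW}(a), the kernel in the variation of constants formula for $\bar L$ is positive, so $\rho\ge\bar\rho$. The second claim follows because $F_\rho$ increases with $\rho$.

Put $g_m=g(R_m)$ and $\tau=s_m-s$, and let a dot denote $d/d\tau$. Define $\bar y$ by
\begin{equation}\label{frozen}
\ddot{\bar y}=g_m\bar y^3-\bar y+\frac{B^2}{\bar y^3},\qquad \bar y(0)=y_m,\quad\dot{\bar y}(0)=0 .
\end{equation}
By \eqref{barrier}, $\dot{\bar y}>0$ for all $\tau>0$ in the domain of $\bar y$. Since \eqref{frozen} is autonomous, $\dot{\bar y}$ solves its linearization. Consequently
\[
\bar\rho=\varphi\bar y,\qquad\psi=\varphi\dot{\bar y}
\]
satisfy the hypotheses of \eqref{comp} as long as $g\ge g_m$. In that range $\bar y\le y$, so $\bar y$ cannot diverge before $y$ does. Also $\psi(z)>0$.

In 3D we have $g\ge g_m$ for all $R\le R_m$, and Proposition \ref{P} is proved. In 2D, by \eqref{Bessel}, it is proved when $z\ge1/2$ and $R_0\ge1/10$.

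\subsection{Continuation to the origin in 2D}

Let $z\ge1/2$ and $R_0<1/10$. Since $g\to0$ at the origin, we switch the frozen coupling off at $s_1$. For $s\le s_1$, let $\tilde y$ solve
\[
\tilde y_{ss}=-\tilde y+B^2/\tilde y^3,
\]
with the same value and slope as $\bar y$ at $s_1$. This is the Ermakov-Pinney equation \cite{Pinney}, whose solutions are global and stay positive. Define
\[
Z=\tilde y\cos s-\tilde y_s\sin s,\qquad h=Z\sin s .
\]
We have $Z(s_1)>0$ and $Z_s=-B^2\sin s/\tilde y^3$, so $h>0$ on $(0,s_1]$. Differentiating twice gives $h_{ss}=-(1+3B^2/\tilde y^4)h$.

Continue $\bar\rho$ by $\varphi\tilde y$, and continue $\psi$ continuously by a multiple of $\varphi h$. As $g>0$, the hypotheses of \eqref{comp} hold on $(0,R_m)$ provided $\psi'$ jumps downward at $s_1$. That condition reads
\[
\frac{\ddot{\bar y}}{\dot{\bar y}}\ \ge\ \frac{\dot h}{h}=-\beta+\frac{B^2}{\bar y^3(\dot{\bar y}+\beta\bar y)} .
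\]
Clearing denominators, using \eqref{frozen} and writing $N=g_m\bar y^2$, it becomes
\begin{equation}\label{junction}
\beta\ddot N+(N-1+\beta^2)\dot N\ge0 .
\end{equation}

To prove \eqref{junction}, note that $\dot N>0$ and
\begin{equation}\label{Ndd}
\ddot N=2g_m\big(\dot{\bar y}^2+B^2/\bar y^2\big)+2N(N-1)>2N(N-1).
\end{equation}
This settles the case $N\ge1$. For $N<1$, put $\eta=\dot N/\sqrt2$. We claim that
\begin{equation}\label{claim}
\ddot N\ge-(1+N)\,\eta .
\end{equation}
If $\eta\ge2(1-N)$, this follows from \eqref{Ndd}. Otherwise we use the first integral of \eqref{frozen}. It has the form $\dot N^2=2Q(N)$, where $Q(N)=N^3-2N^2+k_1N+k_0$ and $\ddot N=Q'(N)$. By \eqref{barrier}, $Q$ is positive at every larger argument. Hence
\[
0<Q(N+\eta)=\eta^2+\ddot N\eta+(3N-2)\eta^2+\eta^3 .
\]
So $\ddot N>-(3N-1+\eta)\eta$, and $\eta<2(1-N)$ gives \eqref{claim}.

By \eqref{claim}, the left side of \eqref{junction} is at least
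\[
\dot N\,\big(\beta-\sqrt2\big)\Big(\beta+\frac{1-N}{\sqrt2}\Big),
\]
which is positive by \eqref{Bessel}. This completes the case $z\ge1/2$.

\subsection{Using the phase in 2D}

At small radii, the phase of the condensate provides a supersolution.

\begin{lemma}\label{Lphase}
Let $d=2$ and $R_0<r\le1/2$. Suppose that $\rho(r)\ge1$, or that $-r\rho'(r)/\rho(r)\ge2r^2/(4-r^2)$. Then $\psi=\rho\sin2(\theta(r)-\theta)$ satisfies $\psi>0$ and $L\psi<0$ on $(R_0,r)$.
\end{lemma}

\begin{proof}
By \eqref{Phi}, $X=\rho\cos(\theta(r)-\theta)$ solves $\Delta X=(\rho^2-1)X$. It has the value and slope of $\rho$ at $r$. Take $\chi=1$ in the first case, recalling \eqref{inner}, and $\chi=1-R^2/4$ in the second. In both cases $\Delta\chi\le(\rho^2-1)\chi$ on $(R_0,r)$ and $W[\chi,X](r)\le0$. As in Lemma \ref{LW}(a), $X$ stays positive. Hence $0<\theta(r)-\theta<\pi/2$ and $\psi>0$. Finally, for any function $\xi(\theta)$,
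\begin{equation}\label{phase}
L(\rho\,\xi)=\rho\,\theta'^2(\xi_{\theta\theta}+4\xi)-2\rho^3\xi ,
\end{equation}
so $L\psi=-2\rho^2\psi$.
\end{proof}

It remains to treat $z<1/2$, for which we check that the lemma applies with $r=z$. We may assume $\rho(z)<1$, and then $\rho<1$ on $[z,\infty)$. For a function $a(R)$, put $b=-Ra'$ and $v=aR\rho'+b\rho/2$. Equation \eqref{ODE} gives
\begin{equation}
Lv=(2a-3b)\rho^3-\big(2a-2b-\tfrac12\Delta b\big)\rho .
\end{equation}
Choose $a=\frac54-\ln R$ for $R\le1$ and $a=\frac14+\frac1R$ for $R\ge1$. Then $b=\min(1,1/R)$, and $v'$ jumps downward at $R=1$. The ratio $Lv/\rho$ is affine in $\rho^2$. Its values at $\rho^2=0$ and $\rho^2=1$ are
\[
2-2a\ \text{ and }\ -1\quad(R<1),\qquad \frac1{2R^3}-\frac12\ \text{ and }\ \frac1{2R^3}-\frac1R\quad(R>1).
\]
All four are negative, so Lemma \ref{LW}(b) gives $v(z)<0$. Since $a(z)\le\frac14+\frac1z$ and $z<\frac12$, we obtain
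\[
-\frac{z\rho'(z)}{\rho(z)}>\frac1{2a(z)}\ge\frac{2z}{4+z}\ge\frac{2z^2}{4-z^2}.
\]
Lemmas \ref{Lphase} and \ref{LW}(a) now complete the proof of Proposition \ref{P}.

\section{Number of solutions}

\begin{theorem}\label{T1}
Let $d=2$ or $3$ and $B\neq0$. There is a unique $\sigma_*$ such that $S(\sigma)$ decreases strictly from $+\infty$ to $S_*=S(\sigma_*)$ on $(-\infty,\sigma_*]$, and increases strictly to $+\infty$ on $[\sigma_*,\infty)$. Hence there are exactly two solutions of each strength $S>S_*$, one of strength $S_*$, and none of smaller strength. In 3D, $S_*>0$.

The function $w$ has exactly one zero for $\sigma<\sigma_*$. It is positive and principal at $\sigma_*$, and positive and dominant for $\sigma>\sigma_*$.
\end{theorem}

Table \ref{tab} spells out the count for each type of singularity.

\begin{table}[h]
\centering
\begin{tabular}{||l|c|c|c||}
\hline
\textbf{Singularity} & $S_*>0$ & $S_*=0$ & $S_*<0$\\ \hline
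pole at a given $R_0$ & $2,1,0$ for $R_0>,=,<S_*$ & $2$ & $2$\\ \hline
$1/R$ & $0$ & $1$ & $2$\\ \hline
$C\ln(1/R)$, given $C$ & $0$ & $0$ & $2,1,0$ for $C>,=,<1/|S_*|$\\ \hline
\end{tabular}
\caption{Exact number of solutions. Only the case $S_*>0$ occurs in 3D.}\label{tab}
\end{table}

\begin{proof}
We begin with a criterion. Let $\tilde\rho$ be another solution, possibly with a different flux, and let $e=\tilde\rho-\rho$. Then
\begin{equation}\label{crit}
\tilde S>S\quad\text{if }\tilde R_0>R_0,\ \text{ or if }\tilde R_0\le R_0\text{ and }e\ge c\Lambda\text{ near }R_0 .
\end{equation}
The first case is clear. In the second, \eqref{KO} for $\tilde\rho$ forces $\rho$ to be logarithmic, and then $\tilde\rho\ge(C+c)\ln(1/R)$ near $0$. Convexity gives $Le\ge0$ when the fluxes are equal.

\emph{Step 1: if $w$ is principal, then $\sigma$ is the strict global minimum of $S$.} By Proposition \ref{P}, $w>0$. Let $\tilde\rho\not\equiv\rho$ have $\tilde R_0\le R_0$. The Wronskian $W[w,e]$ is nondecreasing, not constant, and zero at infinity. So $W[w,e]\le-c$ on some interval $(R_0,r]$. Put
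\[
I(R)=\int_R^r\frac{dR'}{R'^{\,d-1}w^2},
\]
which tends to infinity at $R_0$. Integrating $(e/w)'$ gives $e\ge c\,wI$ near $R_0$. The function $wI$ is a dominant solution, so Lemma \ref{LW}(c) yields
\begin{equation}\label{gap}
\tilde\rho-\rho\ge c\,\Lambda\qquad\text{near }R_0 .
\end{equation}
Now \eqref{crit} applies.

\emph{Step 2: if $w$ is dominant, with sign $\epsilon$ near $R_0$, then $S(\sigma+\epsilon\delta)>S(\sigma)$ for small $\delta>0$.} Choose $r$ so that $u=\epsilon w>0$ on $(R_0,r]$, and let $\tilde\rho=\rho_{\sigma+\epsilon\delta}$. At $r$ we have $e/u=\delta+o(\delta)$ and $W[u,e]=o(\delta)$. Since $W[u,e]$ is nondecreasing,
\[
\frac eu\ \ge\ \delta+o(\delta)-\big|W[u,e](r)\big|\int_{R_0}^r\frac{dR}{R^{d-1}u^2}\ \ge\ \frac\delta2
\]
at all $R\le r$ where both solutions exist. Lemma \ref{LW}(c) and \eqref{crit} give the claim.

\emph{Step 3: the shape of $S$.} By Steps 1 and 2, $S$ has no local maximum, even a non-strict one. Since $S$ is continuous, it follows that
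\[
S(\sigma_2)<\max\{S(\sigma_1),S(\sigma_3)\}\qquad\text{whenever }\sigma_1<\sigma_2<\sigma_3 .
\]
By Lemma \ref{Lcont}, $S$ attains its minimum at some $\sigma_*$. Taking $\sigma_1$ or $\sigma_3$ equal to $\sigma_*$ gives strict monotonicity on each side. Steps 1 and 2, with Proposition \ref{P}, then give the stated properties of $w$ for $\sigma\ne\sigma_*$.

\emph{Step 4: the fold.} Letting $\sigma\downarrow\sigma_*$ gives $w\ge0$ at $\sigma_*$, and hence $w>0$. On $(R_0,R_1)$, the function $\psi=-R^{d-1}\rho'$ is positive and satisfies
\[
L\psi=-2(d-1)R^{d-2}(\rho^3-\rho)<0 .
\]
Suppose $W[\psi,w]<0$ at some $r<R_1$. For nearby $\sigma$ this inequality persists, and so does $w>0$ on $[r,\infty)$. Then $w/\psi$ increases inward from $r$, and $w$ has no zero. This is false for $\sigma<\sigma_*$.

Thus $W[\psi,w]\ge0$ on $(R_0,R_1)$. It follows that $w\le K\psi$ near $R_0$, and that $\int R^{2d-3}w\rho^3\,dR$ converges at $R_0$. The bound $w\ge c\Lambda$ would contradict the first property for the logarithmic type, and the second for the other two. So $w$ is principal.
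\end{proof}

The values of $\sigma_\Re$ listed in Table 1 of \cite{VK} are ordered as the theorem requires. As $\sigma_\Re$ increases, $R_0$ falls to $1.2991$ at $\sigma_\Re\approx-1540$. Logarithmic solutions follow at $-16.6$ and $-10.1$, then a $1/R$ solution at $1.5$, and then $R_0$ grows again. Given those values, Theorem \ref{T1} implies a second $1/R$ solution, not reported there, with $\sigma_\Re$ between $-1540$ and $-16.6$.

\section{Acoustic horizons}

\begin{theorem}\label{T2}
Let $d=2$ or $3$ and $B\ne0$.

(a) There is a finite $\sigma_H>\sigma_*$ such that $\rho_\sigma$ has a supersonic region if and only if $\sigma<\sigma_H$.

(b) For a pole or a $1/R$ solution, $M$ tends to zero at both ends and has exactly one critical point. If $\sigma<\sigma_H$, there are exactly two horizons, and $M'\ne0$ at both.

(c) For a logarithmic solution, $M\to\infty$ at the origin, and there are either one or three horizons.
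\end{theorem}

\begin{proof}
(a) Equation \eqref{phase} with $\xi=1$ gives $L\rho=2\rho^3(M^2-1)$. Suppose $M\le1$ everywhere. Then $W[\rho,w]$ is nondecreasing while $w>0$, increases strictly at large $R$, and vanishes at infinity. As in Lemma \ref{LW}(a), $w$ is positive and dominant. By Theorem \ref{T1}, $\sigma>\sigma_*$. So every solution with $\sigma\le\sigma_*$ has a supersonic region.

For $\sigma\ge\sigma_*$ we have $w>0$. As $\sigma$ grows, $M$ therefore decreases pointwise, and the domain does not expand. The supersonic parameters thus form an open interval containing $(-\infty,\sigma_*]$. It is bounded above, because $M_\sigma\le M_{\sigma_*}$, $M_{\sigma_*}(\infty)=0$ and $R_0(\sigma)\to\infty$.

(b) Choose $\varphi=R^{-(d-1)/3}$ in \eqref{yeq}. Then $M=\sqrt2B/y^3$, $g=1$, and
\[
q=R^{4/3}-\tfrac29R^{-2/3}\quad(d=3),\qquad q=R^{2/3}+\tfrac19R^{-4/3}\quad(d=2).
\]
Lemma \ref{Lturn} applies with $R_a=0$ in 3D, and with $R_a=\sqrt2/3$ in 2D.

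Call a critical point of $y$ \emph{exceptional} if $y_{ss}\le0$ there. An exceptional point $r$ can occur only in 2D with $r<\sqrt2/3$, where $G_s>0$. Then $y_s>0$ just to the left of $r$; if $y_{ss}=0$, this follows from $y_{sss}=G_s$. Take $\eta=y(r)$ in \eqref{f}. The function $f$ vanishes at $r$ and is negative to the left of $r$ while $y<\eta$. So $y$ never returns to $\eta$, and it is bounded on $(R_0,r)$.

For poles and $1/R$ solutions, $y\to\infty$ at both ends. They therefore have no exceptional point. Every critical point is then a strict minimum, so there is exactly one.

(c) Here $y\to0$ at the origin, so it suffices to show that $y$ has at most two critical points. Without an exceptional point it has at most one. Otherwise, let $r$ be the largest exceptional point. At most one critical point lies to its right.

At $r$ we have $-r\rho'/\rho=1/3>2r^2/(4-r^2)$, so Lemma \ref{Lphase} supplies $\psi$. Suppose $v=\varphi y_s$ had a next zero $r'<r$. On $(r',r)$ we would have $v>0$ and $Lv>0$, so $W[\psi,v]$ would increase strictly. But it is nonnegative at $r'$ and zero at $r$. Hence no critical point lies to the left of $r$.
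\end{proof}

For inflow, the outermost horizon is a black hole horizon. It is present on the whole family $\sigma<\sigma_*$, at the fold, and on a bounded segment of the other family.

\section{Critical radius and critical flux}

Let $R_*=\max(S_*,0)$ be the smallest value of $R_0$ at a given flux. We compare it with
\begin{equation}
R_s=\Big(\frac{3\sqrt3}{2}\,|B|\Big)^{1/(d-1)},
\end{equation}
the radius below which the hydrodynamic equation $F(R,\rho)=0$ has no positive root.

\begin{theorem}\label{T3}
(a) $S_*$ increases strictly with $|B|$, and $R_*<R_s$.

(b) There are constants $c,K>0$, independent of $B$, such that for large $|B|$
\[
c\,R_s^{1/5}\le R_s-R_*\le K R_s^{1/5}.
\]

(c) In 2D there is a critical flux $B_c$, with $2/\sqrt5\le B_c<\infty$, such that $S_*<0$ for $0<|B|<B_c$ and $S_*>0$ for $|B|>B_c$.
\end{theorem}

\begin{proof}
Let $\rho$ be the solution at the fold, where $w$ is principal. Call $\tilde\rho>0$ a \emph{subsolution} if $\Delta\tilde\rho\ge F(R,\tilde\rho)$ and $\tilde\rho,\tilde\rho'$ are bounded at infinity. The derivation of \eqref{gap} used only these properties. So \eqref{gap} holds for every subsolution $\tilde\rho\not\equiv\rho$ on $(R_*,\infty)$. In particular,
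\begin{equation}\label{subs}
\text{a bounded subsolution on $[r,\infty)$, with $r>0$, forces $R_*<r$.}
\end{equation}

(a) A solution with larger flux is a subsolution, so \eqref{gap} and \eqref{crit} give the monotonicity. Next, write
\begin{equation}\label{Fsplit}
F=\frac{(\rho^2-\frac23)^2(\rho^2+\frac13)}{\rho^3}+\frac{4}{27\rho^3}\Big[\Big(\frac{R_s}{R}\Big)^{2(d-1)}-1\Big].
\end{equation}
The constant $\sqrt{2/3}$ is a subsolution on $[R_s,\infty)$, so $R_*<R_s$.

(b) Put $x=R_s-R$ and $\eta=\rho-\sqrt{2/3}$. By \eqref{Fsplit}, there is an absolute constant $A$ such that $F\le A(\eta^2+x/R_s)$ for $0\le\eta\le1$ and $0\le x\le R_s/4$. Take $\tilde\eta=A\max(x,0)^3/R_s$. In that range of $x$ it satisfies $\Delta\tilde\eta\ge4Ax/R_s$. For large $R_s$, the function $\sqrt{2/3}+\tilde\eta$ is therefore a subsolution wherever $A^2x^5\le3R_s$. The lower bound follows from \eqref{subs}.

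For the upper bound, the first term of \eqref{Fsplit} is at least $3\eta^2$. Treating $\rho\le2$ and $\rho>2$ separately gives $F\ge c(\eta^2+x/R_s)$ for $0\le x\le R_s/2$. Let $\ell=\min(R_s-R_*,R_s/2)$, and let $\zeta$ be a fixed smooth bump function of $x/\ell$, supported in $(\frac13,\frac23)$. Multiply $\Delta\eta=F$ by $R^{d-1}\zeta^4$ and integrate by parts. Since
\[
|\eta\,\Delta\zeta^4|\le K|\eta|\zeta^2\ell^{-2}\le c\,\eta^2\zeta^4+K\ell^{-4},
\]
we get $\ell/R_s\le K\ell^{-4}$. For large $R_s$ this forces $\ell=R_s-R_*$ and proves the bound.

(c) For $d=2$ and $\tilde\rho^2=\frac25+R^{-2}$, a direct calculation gives
\[
R^2\tilde\rho^3\big(\Delta\tilde\rho+\tilde\rho-\tilde\rho^3\big)=\frac{12}{125}R^2+\frac8{25}+\frac{3}{5R^2}\ \ge\ \frac45 .
\]
So $\tilde\rho$ is a subsolution on $(0,\infty)$ when $B^2\le4/5$. It is $O(1/R)$ at the origin, which is compatible with \eqref{gap} only if $\rho$ is logarithmic. Thus $S_*<0$ for these fluxes. By (b), $S_*>0$ at large flux, and (a) completes the proof.
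\end{proof}

In 2D with $|B|<B_c$, every radius $R_0>0$ is therefore the pole of exactly two solutions. A positive lower bound on $R_0$, of the kind reported in \cite{VK}, holds for all fluxes in 3D but fails for weak fluxes in 2D.

\section{Conclusions}

We have classified the stationary radial flows of the GPE that approach a uniform condensate, for every nonzero flux in 2D and 3D. The two families found in \cite{VK} are the two sides of one fold, and there are no others. The fold lies strictly inside the range of transonic solutions, so a horizon appears before the stationary flow ceases to exist. The same feature was seen numerically in the dissipative model of \cite{Tamura,Khlebnikov}. A supersonic region that reaches the center occurs only for the logarithmic solutions in 2D, which do not exist above a critical flux. In every other case the supersonic region is a single shell.

Our results concern stationary, radially symmetric states. We have not determined the exact value of $B_c$ or the sign of $S_*$ at $|B|=B_c$, and we make no claim about dynamical stability.

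\begin{thebibliography}{99}
\bibitem{Unruh} W.~G.~Unruh, Phys. Rev. Lett. \textbf{46} (1981) 1351.
\bibitem{BLV} C.~Barcel\'o, S.~Liberati and M.~Visser, Living Rev. Relativ. \textbf{14} (2011) 3.
\bibitem{Tamura} H.~Tamura, S.~Khlebnikov, C.-A.~Chen and C.-L.~Hung, \emph{Observation of self-oscillating supersonic flow across an acoustic horizon in two dimensions}, arXiv:2304.10667.
\bibitem{VK} S.~Vaidya and M.~Kruczenski, \emph{Stationary acoustic black hole solutions in Bose-Einstein condensates and their Borel analysis}, arXiv:2411.06678.
\bibitem{VK2} S.~Vaidya and M.~Kruczenski, \emph{Acoustic black holes, white holes, and wormholes in Bose-Einstein condensates in two dimensions}, arXiv:2412.02727.
\bibitem{V} S.~Vaidya, \emph{Self-similar acoustic white hole solutions in Bose-Einstein condensates and their Borel analysis}, arXiv:2412.02728.
\bibitem{Khlebnikov} S.~Khlebnikov, \emph{Acoustic horizon as a phase-slip surface}, arXiv:2310.13159.
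\bibitem{Hakim} V.~Hakim, Phys. Rev. E \textbf{55} (1997) 2835.
\bibitem{Maris} M.~Mari\c{s}, Proc. Roy. Soc. Edinburgh A \textbf{133} (2003) 409.
\bibitem{ALM} D.~Arcoya, S.~L\'opez-Mart\'inez and M.~Mart\'inez-Teruel, \emph{Critical velocities for the 1D Gross-Pitaevskii equation with a traveling measure potential}, arXiv:2612.21901.
\bibitem{Kwong} M.~K.~Kwong, Arch. Rational Mech. Anal. \textbf{105} (1989) 243.
\bibitem{OS} T.~Ouyang and J.~Shi, J. Differential Equations \textbf{146} (1998) 121.
\bibitem{CR} M.~G.~Crandall and P.~H.~Rabinowitz, Arch. Rational Mech. Anal. \textbf{58} (1975) 207.
\bibitem{HT} S.~P.~Hastings and W.~C.~Troy, SIAM J. Math. Anal. \textbf{20} (1989) 634.
\bibitem{KT} Y.~Kabeya and K.~Tanaka, Comm. Partial Differential Equations \textbf{24} (1999) 563.
\bibitem{KO} J.~B.~Keller, Comm. Pure Appl. Math. \textbf{10} (1957) 503; R.~Osserman, Pacific J. Math. \textbf{7} (1957) 1641.
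\bibitem{BV} H.~Brezis and L.~V\'eron, Arch. Rational Mech. Anal. \textbf{75} (1980) 1.
\bibitem{Veron} L.~V\'eron, Nonlinear Anal. \textbf{5} (1981) 225.
\bibitem{Hartman} P.~Hartman, \emph{Ordinary Differential Equations}, Wiley (1964), chapter XI.
\bibitem{Pinney} E.~Pinney, Proc. Amer. Math. Soc. \textbf{1} (1950) 681.
\bibitem{Watson} G.~N.~Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed., Cambridge University Press (1944), \S13.73.
\bibitem{Prekopa} A.~Pr\'ekopa, Acta Sci. Math. (Szeged) \textbf{34} (1973) 335.
\bibitem{AS} M.~Abramowitz and I.~A.~Stegun, \emph{Handbook of Mathematical Functions}, National Bureau of Standards (1964), Table 9.1.
\end{thebibliography}

\appendix

\section{The family of solutions at large $R$}\label{A}

Here we prove Lemma \ref{Linf}. Choose $\delta$ small and $X$ large, so that $F_\rho\ge1$ in the strip $|\rho-1|\le\delta$, $R\ge X$. Inverting $\Delta-2$ on bounded functions that vanish at $X$, the contraction principle gives one solution $\rho_{\rm ref}$ of the differential equation that stays in the strip.

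Any solution in the strip satisfies $\Delta(\rho-1)=k(R)(\rho-1)+B^2R^{-2(d-1)}$, with $k\ge1$. The maximum principle gives
\begin{equation}\label{unif}
|\rho-1|\le KR^{-2(d-1)},
\end{equation}
where $K$ does not depend on the solution. Hence $k=2+O(R^{-2(d-1)})$. A second application, to $\rho-1+B^2/(2R^{2(d-1)})$, gives the first part of \eqref{tail}. The bound on $\rho'$ follows by interpolation between $\rho-1$ and $\Delta\rho$.

We use a standard fact of asymptotic integration \cite{Hartman}. An equation $\Delta e=(2+O(R^{-2}))e$ has a basis of solutions asymptotic to $R^{-(d-1)/2}e^{\pm\sqrt2R}$, with the corresponding asymptotics for their derivatives. By \eqref{unif}, $e=\rho-\rho_{\rm ref}$ is a bounded solution of such an equation. So $e=(\sigma+o(1))\omega$ for some real $\sigma$. The same argument, applied to the difference of any two solutions, shows that $\sigma$ determines $\rho$.

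For solutions that stay in the strip from a common large radius onward, comparison with the decaying solution of $\Delta u=(2-KR^{-2})u$ gives $|e|\le K\omega$ uniformly. Thus $\sigma$ is bounded on such a set.

Conversely, fix a bounded range of $\sigma$. Let $u_-\sim\omega$ and $u_+$ be decaying and growing solutions of the linearization at $\rho_{\rm ref}$, with $W[u_-,u_+]=1$. Let $\mathcal N(e)=O(e^2)$ be the nonlinear remainder of $F$. For $X$ large, the equation
\[
e(R)=\sigma u_-(R)+\int_R^\infty\big[u_-(R)u_+(r)-u_+(R)u_-(r)\big]\,\mathcal N(e)(r)\,r^{d-1}dr
\]
is a contraction on a ball in the norm $\sup_{R\ge X}|e|/\omega$. Its solution is $C^1$ in $\sigma$. The integral term and its $\sigma$ derivative are $O(\omega^2)$. So every $\sigma$ occurs, and \eqref{w} holds.

\section{Properties of the Bessel modulus}\label{B}

Here we prove \eqref{Bessel}. Nicholson's formula \cite{Watson} states that
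\[
J_0(R)^2+Y_0(R)^2=\frac8{\pi^2}\int_0^\infty K_0(2R\sinh\alpha)\,d\alpha .
\]
Put $R=e^t$ and $2R\sinh\alpha=e^\xi$, and insert $K_0(x)=\int_0^\infty e^{-x\cosh\nu}d\nu$. Then
\[
\varphi^2=\frac4\pi\int_{-\infty}^\infty d\xi\int_0^\infty d\nu\,\exp\Big[\xi-e^\xi\cosh\nu-\tfrac12\ln\big(e^{2\xi}+4e^{2t}\big)\Big].
\]
The exponent is jointly concave in $(t,\xi,\nu)$. By Pr\'ekopa's theorem \cite{Prekopa}, marginals of log-concave functions are log-concave. Hence $\ln g=2t+3\ln\varphi^2$ is concave in $t$.

The tabulated values \cite{AS} are
\[
J_0(0.1)=0.99750,\quad Y_0(0.1)=-1.53424,\quad J_0(0.5)=0.93847,\quad Y_0(0.5)=-0.44452 .
\]
They give $(2/\pi)^3g(0.1)>0.37$ and $(2/\pi)^3g(0.5)<0.32$. By concavity, $g'<0$ for $R\ge1/2$. Concavity also gives $g(R)\ge\min\{g(0.1),g(R_m)\}=g(R_m)$ for $0.1\le R\le R_m$ and $R_m\ge1/2$.

Finally, $J_0>0$ on $(0,0.1]$, so $0<s_1<\pi$. Moreover $\cot s_1=-Y_0(0.1)/J_0(0.1)>1.5>\sqrt2$, which also shows that $s_1<\pi/2$.

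\end{document}
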